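# Subspace Clustering From Incomplete Data at the Information-Theoretic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the columns of a matrix lie in a union of $K$ unknown $r$-dimensional subspaces of $\mathbb R^n$, exact recovery requires at least $r+1$ observed entries per column. At that rate it also requires about $Krn$ columns. Whether an efficient algorithm can work at this limit has remained open.

We give such an algorithm, called SPLICE, for random subspaces with $K,r=O(\sqrt n)$ and $r$ at least polylogarithmic in $n$. From exactly $r+1$ random entries in each of $Kn(K+r)\operatorname{polylog}n$ columns, it labels every column correctly and converges linearly to the subspaces and to the full matrix, in polynomial time. The number of entries per column is optimal. For $K\le r$, the number of columns is also optimal up to the logarithmic factor. The main ingredient is the least-change interpolation of the streaming algorithm SNIPE, which we modify so that it contracts even when the interpolation system is square.

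## 1 Introduction

Many datasets split into groups, each of which is low-dimensional. Examples include the trajectories of points on several rigid bodies and the hop counts from hosts in different subnets [2]. The groups are usually unknown and most entries may be missing. The whole data matrix can have full rank, in which case low-rank matrix completion does not apply. Recovering the groups and the matrix is known as *subspace clustering with missing data*, or *high-rank matrix completion*.

We work in the following random model. Let $\mathcal S_1,\dots,\mathcal S_K$ be independent, uniformly random $r$-dimensional subspaces of $\mathbb R^n$, with orthonormal bases $S_k\in\mathbb R^{n\times r}$ and projections $P_k=S_kS_k^\top$. For $t\in[1:N]$, draw independently

- a uniform label $k_t\in[1:K]$,
- a standard Gaussian vector $q_t\in\mathbb R^r$,
- a uniform set $\omega_t\subset[1:n]$ of size exactly $r+1$.

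We observe $\omega_t$ and the entries of $s_t=S_{k_t}q_t$ on $\omega_t$. Given $K$ and $r$, the objective is to recover the labels, the subspaces, and the columns $s_t$.

A generic subspace fits any $r$ entries, so a column with $r+1$ entries imposes a single constraint on its subspace. At least $Kr(n-r)$ columns are therefore needed. Pimentel-Alarcón and Nowak [3] showed that, for suitable sampling patterns, this order also suffices. Their argument is algebraic and does not give an efficient algorithm. The published guarantees for efficient methods need far more entries or far more columns; see Section 5. Our question is whether the limit can be reached in polynomial time. We show that it can, up to logarithmic factors, when $K\le r=O(\sqrt n)$ and $r$ is at least polylogarithmic in $n$.

Section 2 presents the algorithm, and Section 3 relates it to SNIPE, due to Eftekhari, Ongie, Balzano, and Wakin [1]. The guarantees are stated in Section 4 and compared with earlier work in Section 5. The proofs are in Section 6 and the appendices. Appendix A lists the standard tools.

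## 2 SPLICE

We call the algorithm Subspace Partitioning and Leave-one-out Interpolation for Column Estimation (SPLICE). For a large universal constant $C_0$, its parameters are
$$L=\lceil\log^2n\rceil,\quad g=(\log n)^{C_0},\quad N_1=\lceil g^2K^2n\rceil,\quad b=\lceil grn\rceil,\quad \Lambda=\sqrt g\,r .$$
For a matrix $X$, we write $X_j$ for row $j$ and $X_\sigma$ for the rows in a set $\sigma$, except where a subscript enumerates subspaces or iterates. We put $\operatorname{sym}A=(A+A^\top)/2$ and identify $u\otimes v$ with $uv^\top$. The algorithm has three building blocks.

**Views.** Consider a column $s$ observed on $\omega$. Draw $r+1$ independent uniform indices from $[1:n]$, keep their pattern of repetitions, and replace their distinct values by distinct random elements of $\omega$. The resulting indices are again independent and uniform on $[1:n]$, and all of them are observed. Split them into $2L(L+1)$ groups of size $h=\lfloor (r+1)/(2L(L+1))\rfloor$. A group $i_1,\dots,i_h$ defines the *view*
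$$z=\frac nh\sum_{a=1}^h s[i_a]\,e_{i_a}.$$
Given $s$, its views $z_1,z_2,\dots$ are independent and have mean $s$.

**Trimmed averages.** The trimmed average of $N_1$ rank-one matrices is their average after every term of norm greater than $r\sqrt{nN_1}$ has been replaced by zero.

**The interpolation update.** Fix $X\in\mathbb R^{n\times r}$ and $\lambda\ge0$. For an $r$-element set $\sigma$, let
$$R^\sigma=(X_\sigma^\top X_\sigma+\lambda I)^{-1},\qquad \widetilde s^{\,\sigma}=P_\sigma s+P_{\sigma^C}XR^\sigma X_\sigma^\top s_\sigma, \tag{1}$$
where $P_\sigma$ is the coordinate projection onto $\sigma$. The family of *accepted* sets is
$$\mathcal A(X,\lambda)=\Big\{\sigma:\ R^\sigma\text{ exists and }\max_jX_jR^\sigma X_j^\top\le9\Lambda\Big\}.$$
Given a family $\mathcal A$, a fixed initial estimate $X^0$, and a block of $b$ columns, the update is
$$X^+=\frac1{b(r+1)}\sum_{t}\ \sum_{\substack{i\in\omega_t\\ \sigma=\omega_t\setminus\{i\}\in\mathcal A}}\Big(\widetilde s_t^{\,\sigma}+(n-r)\big(s_t[i]-\widetilde s_t^{\,\sigma}[i]\big)e_i\Big)(\phi_t^\sigma)^\top, \tag{2}$$
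where $\phi_t^\sigma=\frac nr(X^0_\sigma)^\top (s_t)_\sigma$. It uses only observed entries.

---

**Algorithm 1: SPLICE.** Steps 1–5 use disjoint sets of columns. If a step is undefined, the algorithm reports failure.

*Phase I: learn to label.*

1. Average $\operatorname{sym}(z_1z_2^\top)$ over $N_1$ columns. Let $W$ project onto the leading $\min(n,Kr)$ eigenvectors of the result.
2. Over $N_1$ columns, form the trimmed average $\widehat{\mathcal T}$ of $(Wz_1\otimes Wz_2)(Wz_3\otimes Wz_4)^\top$. Let $V_1,\dots,V_K\in\mathbb R^{n\times n}$ be its leading left singular vectors.
3. Over $N_1$ columns, form the trimmed average $F$ of $(Wz_1\otimes Wz_2)\psi^\top$, where $\psi[j]=z_3^\top WV_jWz_4$. Regard its columns as matrices $F_1,\dots,F_K$. Let $\mathcal P$ be the orthogonal projection onto $\operatorname{span}\{\operatorname{sym}F_j\}$.
4. For each of $KL$ *seed* columns, do the following.
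   - Set $B_j=\mathcal P(z_{2j-1}z_{2j}^\top)$ for $j\le L+1$. Let $\Pi_j$ project onto the eigenvectors of $B_j$ with eigenvalue at least $1/2$. Compute $B_{L+1}\Pi_L\cdots\Pi_1$.
   - Repeat this $L$ times with disjoint views. Keep the outcome whose median Frobenius distance to all $L$ outcomes is smallest.

   Among the matrices kept, choose a maximal family $Y_1,\dots,Y_K$ with pairwise Frobenius distances greater than $\sqrt r$.
5. Give each remaining column the label $k$ for which $\operatorname{median}_{j\le L}\,z_{2j-1}^\top Y_kz_{2j}>r/2$.

*Phase II: interpolate.* For each label, split its columns into blocks of size $b$.

6. Average $\operatorname{sym}(z_1z_2^\top)$ over one block and take the leading $r$ orthonormal eigenvectors. Rescale every row longer than $\sqrt{2r/n}$ to that length. Call the result $X^0$.
7. For $j=0,\dots,L^2-1$, set $\Delta_j=3\cdot2^{-j}$ and $\lambda=L(r/n)\Delta_j^2$. Obtain $X^{j+1}$ from $X^j$ by (2), using a new block and $\mathcal A=\mathcal A(X^j,\lambda)$.
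8. Set $\lambda=0$ and freeze $\mathcal A=\mathcal A(X^{L^2},0)$. Take $L$ new blocks. A *cycle* applies (2) once with each of them, in order. Repeat cycles on these same blocks.

*Output.* Return the spans of the $K$ current iterates. Label all $N$ columns as in Step 5, using the projections onto these spans in place of the $Y_k$. Complete each column as $\widehat s_t=X(X_{\omega_t})^\dagger(s_t)_{\omega_t}$, where $X$ is the iterate for its label.

---

**Remark 1 [Computational complexity].** We count real arithmetic operations and treat the SVD as a polynomial-time primitive. The largest matrix has size $n^2\times n^2$. Steps 1–7, each cycle, and the output step therefore take polynomial time. We have not tried to optimize the exponent.

## 3 Interpretation of SPLICE

The vector $\widetilde s^{\,\sigma}$ in (1) is the $x$-part of the solution of
$$\min_{x,w}\ \|x-Xw\|_2^2+\lambda\|w\|_2^2\quad\text{subject to}\quad x_\sigma=s_\sigma .$$
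For orthonormal $X$, this is the least-change interpolation of SNIPE [1]. It agrees with the data and stays near the current subspace. Its error is proportional to the error of that subspace, which is why SNIPE converges linearly.

The analysis in [1] needs $r\operatorname{polylog}n$ entries per column, so that the interpolation system is well conditioned. Here the system is square, and its condition number is typically of order $r$. Three changes make the idea work in this setting.

First, we interpolate from $r$ entries and use the last entry to correct the result. Given $\sigma$, the held-out index $i$ is uniform on $\sigma^C$. The corrected column in (2) is thus an unbiased estimate of $s_t$, however poor the interpolation is. Each of the $r+1$ entries takes a turn as the held-out one, which saves a factor of $r$ in the block size.

Second, we tie $\lambda$ to the current error. The regularized system built from $X$ is then essentially no worse than the unregularized system built from the true subspace. We never need to bound the smallest singular value of $X_\sigma$ in Step 7.

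Third, once the error is tiny, we recycle a fixed set of blocks. This gives exact recovery from finitely many columns.

Labeling requires a different test, because the residual of an $(r+1)\times r$ system is uninformative until the subspace is known accurately. Phase I uses $z_1^\top P_kz_2$ instead. Up to logarithmic factors, this statistic fluctuates by $\sqrt r$, and it is close to $r$ for the right label and to zero for a wrong one. A crude estimate of $P_k$ is enough for this test. Steps 1–3 estimate the span of the $P_k$ from fourth moments, and Step 4 isolates one $P_k$ inside that span.

## 4 Performance of SPLICE

**Theorem 1 [Exact recovery].** *There is a universal constant $C$ such that the following holds for every fixed $c_0\ge1$ and all sufficiently large $n$. Consider the model of Section 1 with*
$$(\log n)^C\le r\le c_0\sqrt n,\qquad 1\le K\le c_0\sqrt n,\qquad N=\big\lceil Kn(K+r)(\log n)^C\big\rceil .$$
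*With probability at least $1-1/n$, and up to a permutation of the labels, the output of SPLICE after any number $j\ge1$ of cycles labels all $N$ columns correctly and satisfies*
$$\max_k\|\widehat P_k-P_k\|_F\le2^{-j},\qquad\max_t\|\widehat s_t-s_t\|_2\le2^{-j}.$$
*Here $\widehat P_k$ is the projection onto the $k$th estimated subspace.*

**Remark 2 [Discussion of Theorem 1].** No initial estimate is needed, and $N$ does not depend on the accuracy. The theorem covers full-rank matrices. For example, if $K=r=\lceil\sqrt n\,\rceil$, the matrix has rank $n$ and about $\sqrt n$ entries of each column are seen.

The next statement is the known counting bound [3, 4]. We prove it for our model in Section 6.4.

**Proposition 2 [Necessary number of columns].** *If $N<Kr(n-r)$, then every estimator recovers all $K$ subspaces exactly with probability zero, even if it is given the labels.*

**Remark 3 [Optimality and limitations].** For $K\le r$, Theorem 1 and Proposition 2 match up to a polylogarithmic factor. For $K>r$, they differ by a further factor of $K/r$. This factor arises because the covariance of a column has eigenvalues of order $1/K$, while its estimate has error of order $\sqrt{n/N}$. We do not prove that the factor is necessary for efficient algorithms.

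The theorem concerns noiseless data and random subspaces, and it leaves out constant $r$ and $r\gg\sqrt n$. Its logarithmic factors are large. We make no claim about practical performance.

## 5 Related Work

Eriksson, Balzano, and Nowak [2] gave the first guarantee for this problem, under much weaker assumptions on the subspaces than ours. Their method uses order $r\log^2n$ entries per column. The number of columns it needs is exponential in $r$ and grows like $n^{\Omega(\log(1/p))}$, where $p$ is the fraction of entries observed.

Tsakiris and Vidal [5] analyze sparse subspace clustering for random subspaces. Their guarantee allows an $O(1/r)$ fraction of the entries to be missing. Ongie et al. [6] complete a tensorized matrix. With a quadratic lifting, they show that about $\sqrt K\,r$ entries per column are necessary and sufficient for uniqueness, given sufficiently many columns.

Nuclear norm minimization is now known to be order-optimal for low-rank completion [8, 9]. Applied here, it would treat the matrix as having rank $\min(n,Kr)$, which requires at least that many entries per column. Recent work [7] narrows the gap to the limit of [3] empirically. We know of no published polynomial-time guarantee with $r+1$ entries per column and a number of columns within a polylogarithmic factor of that limit.

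Phase II takes its interpolation, its Tikhonov parameter, its reject option, and its use of independent blocks from SNIPE [1]. SNIPE is in turn related to GROUSE [10]. Alternating between assignment and subspace updates with missing data was proposed in [11]. The correction in (2) is an instance of augmented inverse-probability weighting [12].

Phase I also builds on known ideas. Independent views are standard in the method of moments [13], and Step 1 is a version of covariance estimation with missing entries [14]. Ge, Huang, and Kakade [15] use higher moments to find the span of the covariances in a Gaussian mixture. Schramm and Steurer [16] showed that rectangular unfoldings govern the robustness of tensor decomposition, and this motivates Step 3. Trimming matrix averages follows Minsker [17].

## 6 Theory

We write $A\lesssim B$ if $A\le(\log n)^CB$ for large $n$, where $C$ is universal and **does not depend on $C_0$**. The symbol $\widetilde O(B)$ denotes a quantity of norm $\lesssim B$. We choose $C_0$ last, so that every quantity $\lesssim g^{-1/4}$ tends to zero. We may assume $r\ge g$. Note that $r^2\lesssim n$ and $K(K+r)\lesssim n$.

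An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $n^{-\omega(1)}$. Polynomially many such events can be intersected. When analyzing a step, we condition on the subspaces and on the success of all earlier steps.

Let $\mathbf S=[S_1\cdots S_K]$. As shown in Appendix A, w.o.p.
$$\|\mathbf S\|\lesssim1,\qquad\|S_k\|_{2\to\infty}^2\le\frac{2r}n,\qquad\Big|\langle P_k,P_l\rangle-\frac{r^2}n\Big|\lesssim\frac rn\quad(k\ne l), \tag{3}$$
where $\|\cdot\|_{2\to\infty}$ is the largest row norm. Hence a column satisfies $\|s\|_\infty^2\lesssim r/n$ and $\|s\|_2^2\lesssim r$ w.o.p. For such a column,
$$\operatorname{Cov}(z\mid s)\preceq\frac{n\|s\|_\infty^2}hI\preceq\beta I\qquad\text{with }\beta\lesssim1. \tag{4}$$

### 6.1 Correctness of the Labels

The following three lemmas are proved in Appendices B, C, and D.

**Lemma 3.** *W.o.p., $\mathcal P$ has rank $K$, and any orthonormal basis $U_1,\dots,U_K$ of its range satisfies*
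$$\max_k\|\mathcal P(P_k)-P_k\|_F^2\lesssim\frac rg,\qquad\Big\|\sum_jU_j^2\Big\|\lesssim\frac1g .$$

**Lemma 4.** *W.o.p., Step 4 returns $K$ matrices which, after reordering, satisfy $\|Y_k-P_k\|_F^2\lesssim r/g$.*

**Lemma 5.** *Let $Y$ be fixed with $\|Y-P_k\|_F^2\lesssim r/g$. For an independent column, the median in Step 5 computed with $Y$ is w.o.p. at least $0.9r$ if the column has label $k$, and at most $0.1r$ otherwise.*

### 6.2 Convergence of the Interpolation

Fix one subspace, with basis $S$, and suppose its blocks are formed using the true labels. For $E\in\mathbb R^{n\times r}$, define
$$\|E\|_\diamond=\max\Big(\|E\|,\ \sqrt{n/r}\,\|E\|_{2\to\infty}\Big).$$

Apply the covariance bound (9) of Appendix B to a single subspace. The average in Step 6 is then within $\widetilde O((gr)^{-1/2})$ of $SS^\top$. By (A4), its leading eigenvectors are within Frobenius distance $\widetilde O(g^{-1/2})$ of $SO$, for some orthogonal $O$. Rescaling the rows is a projection onto a convex set that contains $SO$. Thus, w.o.p.,
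$$\|X^0-SO\|_F\lesssim g^{-1/2},\qquad\|X^0-SO\|_\diamond\le3,\qquad\|X^0\|_\diamond\le\sqrt2. \tag{5}$$

Call an $r$-element set $\sigma$ *good* if $S_\sigma$ is invertible and $\max_j\|S_jS_\sigma^{-1}\|_2^2\le\Lambda$. The next two lemmas are proved in Appendices E and F.

**Lemma 6.** *W.o.p. over $S$, the fraction of $r$-element sets that are not good is $\lesssim g^{-1/4}$.*

**Lemma 7.** *Fix $X^0$ satisfying (5), a number $\Delta>0$, and a family $\mathcal A$ that omits a fraction $\lesssim g^{-1/4}$ of the $r$-element sets. For $\sigma\in\mathcal A$, fix $\mathcal E^\sigma\in\mathbb R^{n\times r}$ whose rows in $\sigma$ vanish. Suppose that*
$$\|\mathcal E^\sigma\|_{2\to\infty}\lesssim g^{1/4}r\Delta/\sqrt n \tag{6}$$
*for all $\sigma\in\mathcal A$ outside an $n^{-\omega(1)}$ fraction of the sets. For a new block, with sums as in (2), put*
$$C^+=\frac1{b(r+1)}\sum_{t,i}q_t(\phi_t^\sigma)^\top,\qquad\Xi=\frac1{b(r+1)}\sum_{t,i}\big((n-r)e_ie_i^\top-I\big)\mathcal E^\sigma q_t(\phi_t^\sigma)^\top .$$
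*Then w.o.p. the singular values of $C^+$ lie in $[1/2,2]$, and $\|\Xi\|_\diamond\le\Delta/4$.*

The lemma applies to (2) through an exact identity. If $s_t-\widetilde s_t^{\,\sigma}=\mathcal E^\sigma q_t$, then
$$X^+=SC^++\Xi. \tag{7}$$

**Lemma 8 [New blocks].** *W.o.p., for every $j\le L^2$, we have $X^j=SC+H$, where the singular values of $C$ lie in $[1/2,2]$ and $\|H\|_\diamond\le\Delta_j$.*

*Proof.* The case $j=0$ is (5). Assume the claim for $X=X^j$, and write $\Delta=\Delta_j$ and $R=R^\sigma$. Every row of $H$ has norm at most $\sqrt\lambda$. By (A2), $\|H_\sigma\|\le\sqrt\lambda$ for all but an $n^{-\omega(1)}$ fraction of the sets $\sigma$. We consider only such sets.

We first show that good sets are accepted. If $\sigma$ is good and $y^\top=S_lS_\sigma^{-1}$ for a row index $l$, then
$$X_l=y^\top X_\sigma+(H_l-y^\top H_\sigma).$$
Since $\|X_\sigma R^{1/2}\|\le1$ and $\|R^{1/2}\|\le\lambda^{-1/2}$, it follows that
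$$\|X_lR^{1/2}\|_2\le2\|y\|_2+1\le3\sqrt\Lambda .$$
By Lemma 6, $\mathcal A$ omits a fraction $\lesssim g^{-1/4}$ of the sets.

Next, substitute $s=(X-H)C^{-1}q$ into (1) and use $RX_\sigma^\top X_\sigma=I-\lambda R$. This gives $s-\widetilde s^{\,\sigma}=\mathcal E^\sigma q$ with
$$\mathcal E^\sigma=P_{\sigma^C}\big(\lambda XR-H+XRX_\sigma^\top H_\sigma\big)C^{-1}.$$
For an accepted $\sigma$, each row of this matrix has norm at most
$$2\big(3\sqrt{\Lambda\lambda}+\sqrt\lambda+3\sqrt\Lambda\,\|H_\sigma\|\big)\lesssim\sqrt{\Lambda\lambda}\lesssim g^{1/4}r\Delta/\sqrt n .$$
Thus (6) holds. Lemma 7 and (7) complete the induction. ∎

**Lemma 9 [Recycled blocks].** *W.o.p., for all $j\ge0$ simultaneously, the iterate after $j$ cycles has the form $(S+E)C$, with $C$ invertible and $\|E\|_F\le6\sqrt r\,2^{-L^2-j}$.*

*Proof.* Lemma 8 gives the case $j=0$, with $E=HC^{-1}$.

A good set satisfies $\|S_\sigma^{-1}\|_F^2=\|SS_\sigma^{-1}\|_F^2\le n\Lambda$. Since $E$ is smaller than any power of $1/n$, every good set belongs to the frozen family $\mathcal A$. Conversely, if $\sigma\in\mathcal A$, then $\|(S+E)(S_\sigma+E_\sigma)^{-1}\|_F^2\le9n\Lambda$. By the same perturbation argument,
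$$\|S_\sigma^{-1}\|\le2n,\qquad\max_l\|S_lS_\sigma^{-1}\|_2^2\le10\Lambda\qquad(\sigma\in\mathcal A). \tag{8}$$

Now consider any $X=(S+E)C$ with $\|E\|_F\le n^{-2}$. For $\lambda=0$ and $\sigma\in\mathcal A$,
$$s-\widetilde s^{\,\sigma}=-\big(E-(S+E)(S_\sigma+E_\sigma)^{-1}E_\sigma\big)q .$$
By (8), the matrix multiplying $q$ equals
$$\mathcal E^\sigma(E):=SS_\sigma^{-1}E_\sigma-E$$
up to an error of norm $n^{O(1)}\|E\|_F^2$. The matrix $\mathcal E^\sigma(E)$ is linear in $E$, and its rows in $\sigma$ vanish.

Because $\mathcal A$ and $X^0$ are frozen, the matrix $C^+$ in (7) depends only on the block. W.o.p., all $L$ of these matrices have singular values in $[1/2,2]$, and every $\|q_t\|_2$ is at most $n$. On this event, block $a$ acts on the normalized error by
$$E\mapsto\mathcal K_aE+O\big(n^{O(1)}\|E\|_F^2\big).$$
Here $\mathcal K_a$ is the linear map $E\mapsto\Xi\,(C^+)^{-1}$, with $\Xi$ formed from $\mathcal E^\sigma(E)$. Its norm is at most $n^{O(1)}$.

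For a *fixed* $E$, (8) and (A2) give (6) with $\Delta=\|E\|_\diamond$. By Lemma 7, $\|\mathcal K_aE\|_\diamond\le\|E\|_\diamond/2$ w.o.p.

The $L$ blocks are independent given $\mathcal A$ and $X^0$. We may therefore apply this bound successively for $a=1,\dots,L$, starting from each of the $nr$ canonical basis matrices. By a union bound and linearity, the map $\mathcal K_L\cdots\mathcal K_1$ has norm at most $n^22^{-L}\le1/4$ with respect to $\|\cdot\|_F$.

This last bound holds for all $E$ at once, including those that depend on the blocks. Composing the $L$ remainders, we obtain a universal constant $C'$ such that a cycle maps any $E$ with $\|E\|_F\le n^{-C'L}$ to an error of norm at most
$$\tfrac14\|E\|_F+n^{C'L}\|E\|_F^2 .$$
Since $L/\log n\to\infty$, we have $6\sqrt r\,2^{-L^2}\le n^{-C'L}/4$. Every cycle therefore at least halves the error. ∎

### 6.3 Proof of Theorem 1

For $C$ large enough,
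$$N\ge3N_1+KL+2K(1+L^2+L)b .$$
By the Chernoff bound, w.o.p. every label has enough columns for Phase II. By Lemmas 3–5, w.o.p. all labels assigned in Step 5 are correct. The blocks then coincide with those formed from the true labels, to which Section 6.2 applies. Lemma 9 gives
$$\|\widehat P_k-P_k\|_F\le2^{-j}n^{-\omega(1)} .$$

For the final labels, apply Lemma 5 with $Y=P_k$ to all $N$ columns. W.o.p., every view has norm at most $n^2$. Replacing $P_k$ by $\widehat P_k$ then changes each statistic by $o(1)$, so all labels are correct.

Finally, apply (13) from Appendix E with $u=n^8$. For each $t$, it gives $\|((S_{k_t})_{\omega_t})^\dagger\|\le n^{O(1)}$ except with probability $O(n^{-4})$. Since $N\le n^{5/2}$, this holds for all columns except with probability $o(1/n)$. The completed columns then have error at most $n^{O(1)}\|E\|_F\le2^{-j}$. ∎

### 6.4 Proof of Proposition 2

Condition on the labels and the index sets. Some subspace has $N'<r(n-r)$ columns. Condition also on the other subspaces and their columns.

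Almost surely, the remaining subspace is the span of $\begin{bmatrix}I\\Z\end{bmatrix}$ for some $Z\in\mathbb R^{(n-r)\times r}$. The matrix $Z$ and the coefficients of the $N'$ columns in this basis have a joint density on $\mathbb R^a$, where $a=r(n-r)+rN'$. The observations are a polynomial map $\Psi$ of these parameters into a space of dimension $(r+1)N'<a$.

Almost surely, $Z$ and the observations determine the coefficients. Hence $\Psi$ is injective, up to a null set, on the set where the estimator succeeds. On an open set of full measure, $\Psi$ has constant rank less than $a$, so locally it is a coordinate projection after a smooth change of variables. By Fubini's theorem, a measurable set that meets each fiber at most once is null. ∎

## References

1. A. Eftekhari, G. Ongie, L. Balzano, M. B. Wakin. Streaming principal component analysis from incomplete data. arXiv:1612.00904.
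2. B. Eriksson, L. Balzano, R. Nowak. High-rank matrix completion and subspace clustering with missing data. arXiv:1112.5629.
3. D. Pimentel-Alarcón, R. Nowak. The information-theoretic requirements of subspace clustering with missing data. ICML, 2016.
4. D. Pimentel-Alarcón, N. Boston, R. Nowak. A characterization of deterministic sampling patterns for low-rank matrix completion. arXiv:1503.02596.
5. M. Tsakiris, R. Vidal. Theoretical analysis of sparse subspace clustering with missing entries. arXiv:1801.00393.
6. G. Ongie, D. Pimentel-Alarcón, L. Balzano, R. Willett, R. Nowak. Tensor methods for nonlinear matrix completion. arXiv:1804.10266.
7. H. Li, J. Johnson, D. Pimentel-Alarcón. High rank matrix completion via Grassmannian proxy fusion. arXiv:2602.02565.
8. E. Hariri. Optimal matrix completion. arXiv:2611.40571.
9. H. Yan et al. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.
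10. L. Balzano, R. Nowak, B. Recht. Online identification and tracking of subspaces from highly incomplete information. Allerton, 2010.
11. L. Balzano, A. Szlam, B. Recht, R. Nowak. K-subspaces with missing data. IEEE SSP, 2012.
12. J. Robins, A. Rotnitzky, L. Zhao. Estimation of regression coefficients when some regressors are not always observed. JASA, 1994.
13. A. Anandkumar, D. Hsu, S. Kakade. A method of moments for mixture models and hidden Markov models. arXiv:1203.0683.
14. K. Lounici. High-dimensional covariance matrix estimation with missing observations. Bernoulli, 2014.
15. R. Ge, Q. Huang, S. Kakade. Learning mixtures of Gaussians in high dimensions. arXiv:1503.00424.
16. T. Schramm, D. Steurer. Fast and robust tensor decomposition with applications to dictionary learning. COLT, 2017.
17. S. Minsker. Sub-Gaussian estimators of the mean of a random matrix with heavy-tailed entries. Ann. Statist., 2018.
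18. J. Tropp. User-friendly tail bounds for sums of random matrices. Found. Comput. Math., 2012.
19. J. Tropp. Improved analysis of the subsampled randomized Hadamard transform. Adv. Adapt. Data Anal., 2011.
20. R. Vershynin. *High-Dimensional Probability*. Cambridge, 2018.
21. W. Hoeffding. Probability inequalities for sums of bounded random variables. JASA, 1963.

## A Toolbox

All dimensions and sample sizes below are polynomial in $n$. For a random matrix $Z$, put
$$v(Z)=\max\big(\|\mathbb EZZ^\top\|,\ \|\mathbb EZ^\top Z\|\big).$$

**(A1) Matrix Bernstein inequality [18].** If $\|Z\|\le R$, then w.o.p. the average of $M$ independent copies of $Z$ is within $\widetilde O\big(\sqrt{v(Z)/M}+R/M\big)$ of $\mathbb EZ$.

We also use this when $\|Z\|\le R$ holds only w.o.p., and we use w.o.p. bounds such as (4) inside expectations. In each case the relevant moments are at most $n^{O(1)}$ times the scale of the bound. By Cauchy–Schwarz, the exceptional event then makes a negligible contribution.

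**(A2) Sampling rows.** For a fixed $E\in\mathbb R^{n\times r}$ and a uniform $r$-element set $\sigma$,
$$\|E_\sigma\|^2\le L(r/n)\|E\|_\diamond^2$$
except with probability at most $r(e/L)^L$. This is the matrix Chernoff bound for sampling without replacement [19].

**(A3) Gaussian forms [20].** For a fixed $A$ and a standard Gaussian $q$, w.o.p.
$$\|Aq\|_2\lesssim\|A\|_F,\qquad|q^\top Aq-\operatorname{tr}A|\lesssim\|A\|_F .$$
Moreover, $\mathbb E(q^\top Aq)qq^\top=\operatorname{tr}(A)I+A+A^\top$.

**(A4) Perturbation bound [1, Appendix A].** Suppose $A$ has rank $k$ and $\|B-A\|\le\delta\sigma_k(A)$ with $\delta<1/2$. Then the projections onto the leading $k$ left singular vectors of $A$ and of $B$ differ by at most $2\delta$ in spectral norm.

**(A5) Trimming.** If $Z=xy^\top$ and $v(Z)\lesssim r^2n$, then w.o.p. its trimmed average is within $\widetilde O(r/(gK))$ of $\mathbb EZ$.

To see this, let $\tau=r\sqrt{nN_1}$. For unit vectors $u$ and $w$, Cauchy–Schwarz gives
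$$\big|\mathbb E\,u^\top Zw\,1_{\|Z\|>\tau}\big|\le\tau^{-1}\,\mathbb E\big[|u^\top x|\,\|y\|_2\cdot|w^\top y|\,\|x\|_2\big]\le v(Z)/\tau .$$
This bias and the error in (A1) are both $\lesssim r\sqrt{n/N_1}\le r/(gK)$.

**(A6) Medians.** Suppose each of $L$ independent trials lies within distance $\rho$ of a given point with probability at least $0.9$. By Hoeffding's inequality, w.o.p. more than two thirds of them do. The median, in the scalar case, and the trial with the smallest median distance to all trials then lie within $3\rho$ of that point.

**Proof of (3).** Write $S_k=G_k(G_k^\top G_k)^{-1/2}$, with $G_k$ standard Gaussian. W.o.p., the singular values of each $G_k$ are $(1+o(1))\sqrt n$, its squared row norms are $(1+o(1))r$, and $\|[G_1\cdots G_K]\|\lesssim\sqrt n$ [20]. This gives the first two bounds.

The function $S_l\mapsto\|S_k^\top S_l\|_F$ is 1-Lipschitz and has mean square $r^2/n$. By concentration on the orthogonal group [20], it equals $r/\sqrt n+\widetilde O(n^{-1/2})$ w.o.p. Squaring gives the third bound.

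## B Proof of Lemma 3

**Step 1.** Let $\Sigma=\mathbb Ess^\top=\mathbf S\mathbf S^\top/K$. W.o.p., each index is repeated $\lesssim1$ times in a view, so $\|z\|_2^2\lesssim n$. By (4), $\|\mathbb Ezz^\top\|\lesssim1$, and hence $v(z_1z_2^\top)\lesssim n$. By (A1), the average $\widehat\Sigma$ over $M\ge n$ columns satisfies, w.o.p.,
$$\|\widehat\Sigma-\Sigma\|\lesssim\sqrt{n/M}. \tag{9}$$
If $Kr\ge n$, then $W=I$. Otherwise, $\Sigma$ has rank at most $Kr$, and Weyl's inequality gives
$$\|(I-W)\mathbf S\|^2=K\|(I-W)\Sigma(I-W)\|\le2K\|\widehat\Sigma-\Sigma\|\lesssim1/g. \tag{10}$$

**Step 2.** Let $\mathcal T=\mathbb E(s\otimes s)(s\otimes s)^\top$. By (A3), $\mathcal T=\mathcal L+\mathcal R$, where
$$\mathcal L(A)=\frac1K\sum_k\langle P_k,A\rangle P_k,\qquad\mathcal R(A)=\frac1K\sum_kP_k(A+A^\top)P_k .$$
We have $\|\mathcal R\|\le2\|\mathbf S\|^4/K\lesssim1/K$.

By (3), the Gram matrix of the $P_k$ equals
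$$(r-r^2/n)I+(r^2/n)\mathbf 1\mathbf 1^\top+\widetilde O(Kr/n).$$
Thus $\mathcal L$ has rank $K$, its range is $\mathcal V=\operatorname{span}\{P_k\}$, and its nonzero eigenvalues lie between $r/(2K)$ and $\widetilde O(r/K)$.

We can also write $\mathcal T=(\mathbf S\otimes\mathbf S)\mathcal D(\mathbf S\otimes\mathbf S)^\top$, where $\mathcal D$ is block diagonal and $\|\mathcal D\|\le(r+2)/K$. Put $\mathcal T_W=(W\otimes W)\mathcal T(W\otimes W)$. By (10) and $r\ge g$,
$$\|\mathcal T_W-\mathcal L\|\lesssim g^{-1/2}\,r/K. \tag{11}$$

The summand in Step 2 has mean $\mathcal T_W$. By (4), $\mathbb E[zz^\top\mid s]\preceq ss^\top+\beta I$, and so
$$\mathbb E\big[\|Wz\|_2^2\mid s\big]\lesssim Kr,\qquad\big\|\mathbb E(z_1\otimes z_2)(z_1\otimes z_2)^\top\big\|\lesssim1+r/K .$$
The summand therefore has
$$v\lesssim(Kr)^2(1+r/K)=r^2K(K+r)\lesssim r^2n .$$
By (A5), (11), and (A4), the span of the $V_j$ is within $\widetilde O(g^{-1/2})$ of $\mathcal V$.

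**Step 3.** The summand in Step 3 is that of Step 2 multiplied on the right by $V=[V_1\cdots V_K]$, which has orthonormal columns. The same bound on $v$ holds. Hence
$$F=\mathcal LV+\widetilde O(g^{-1/2}r/K),$$
and this remains true after the columns of $F$ are symmetrized.

The matrix $\mathcal LV$ has range $\mathcal V$ and smallest singular value at least $r/(3K)$. Thus the symmetrized $F$ has smallest singular value at least $r/(4K)$. By (A4), $\mathcal P$ is within $\widetilde O(g^{-1/2})$ of the projection onto $\mathcal V$. This proves the first bound of the lemma.

For the second bound, consider the $n\times nK$ matrix $[F_1\cdots F_K]$. It is the trimmed average of $Z=(Wz_1)(\psi\otimes Wz_2)^\top$, because this rearrangement preserves the norm of each rank-one term. By (4) and Bessel's inequality,
$$\mathbb E\big[\|\psi\|_2^2\mid s\big]\lesssim r^2+Kr .$$
Also $\|\mathbb E\psi\psi^\top\|\lesssim1+r/K$ and $\|\mathbb E[z_2z_2^\top\mid s]\|\lesssim r$. Conditional independence of the views gives
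$$\|\mathbb EZZ^\top\|\lesssim Kr(r^2+Kr)\lesssim r^2n,\qquad\|\mathbb EZ^\top Z\|\lesssim Kr\cdot r(1+r/K)\lesssim r^2n .$$
By (A5), $[F_1\cdots F_K]$ is within $\widetilde O(r/(gK))$ of $[\bar F_1\cdots\bar F_K]$, where $\bar F_j=\mathcal T_W(V_j)$. The same holds with each $F_j$ transposed, since $z_1$ and $z_2$ play symmetric roles.

It remains to bound the mean. Put $A_{jk}=S_k^\top WV_jWS_k$. For a unit vector $u$, put $w_k=S_k^\top Wu$. Then
$$\bar F_ju=\frac1KW\sum_kS_k\big(\operatorname{tr}(A_{jk})I+A_{jk}+A_{jk}^\top\big)w_k .$$
Since the $V_j$ are orthonormal, Bessel's inequality gives
$$\sum_j\operatorname{tr}(A_{jk})^2\le r,\qquad\sum_j\|A_{jk}w_k\|_2^2\le r\|w_k\|_2^2,$$
and likewise for $A_{jk}^\top$. As $\sum_k\|w_k\|_2^2\le\|\mathbf S\|^2\lesssim1$, we obtain $\sum_j\|\bar F_ju\|_2^2\lesssim r/K^2$. Consequently,
$$\sum_j\|(\operatorname{sym}F_j)u\|_2^2\lesssim\frac r{K^2}+\frac{r^2}{g^2K^2}\lesssim\frac1g\cdot\frac{r^2}{K^2}.$$
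The $U_j$ are obtained from the $\operatorname{sym}F_j$ by a change of basis of norm at most $4K/r$. Hence $\sum_j\|U_ju\|_2^2\lesssim1/g$. ∎

## C Proof of Lemma 4

Fix a seed $s=S_kq$ and put $B=\mathcal P(ss^\top)$. By (A3) and Lemma 3, w.o.p.
$$\|\mathcal P(ss^\top-P_k)\|_F^2\lesssim\sum_a\|S_k^\top U_aS_k\|_F^2\le r\,\Big\|\sum_aU_a^2\Big\|\lesssim r/g .$$
Thus $\|B-P_k\|_F^2\lesssim r/g$. Condition on such an $s$ that also satisfies (4).

Write the two views defining $B_j$ as $s+\xi$ and $s+\xi'$. Then
$$B_j=B+\mathcal P(\xi s^\top+s\xi'^\top)+\mathcal P(\xi\xi'^\top).$$
For the linear terms,
$$\mathbb E\|\mathcal P(\xi s^\top)\|_F^2\le\beta\sum_a\|U_as\|_2^2\lesssim r/g .$$
The coefficients $\xi^\top U_a\xi'$ of the quadratic term have mean zero and covariance at most $\beta^2I$. For any fixed matrix $M$, it follows that
$$\mathbb E\|\mathcal P(\xi\xi'^\top)M\|_F^2\le\beta^2\sum_a\|U_aM\|_F^2\lesssim\|M\|_F^2/g .$$
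Altogether, for every fixed $M$ with $\|M\|\le1$,
$$\mathbb E\|(B_j-P_k)M\|_F^2\lesssim\big(r+\|M\|_F^2\big)/g. \tag{12}$$

Let $M_0=I$ and $M_j=\Pi_jM_{j-1}$. Note that $B_j$ is independent of $M_{j-1}$.

*The product is small.* Since $\Pi_j\preceq4B_j^2$, (12) yields
$$\mathbb E\|M_j\|_F^2\le8r+8\,\mathbb E\|(B_j-P_k)M_{j-1}\|_F^2\le9r+\tfrac12\mathbb E\|M_{j-1}\|_F^2 .$$
Hence $\mathbb E\|M_L\|_F^2\le18r+2^{-L}n\le19r$.

*The product nearly fixes $\mathcal S_k$.* Since $I-\Pi_j\preceq4(B_j-I)^2$, (12) with $M=P_k$ yields
$$\mathbb E\|(I-\Pi_j)P_k\|_F^2\le4\,\mathbb E\|(B_j-P_k)P_k\|_F^2\lesssim r/g .$$
The identity $P_k(I-M_L)=\sum_jP_k(I-\Pi_j)M_{j-1}$ then gives $\mathbb E\|P_k(I-M_L)\|_F^2\lesssim r/g$.

Now write
$$B_{L+1}M_L-P_k=(B_{L+1}-P_k)M_L-P_k(I-M_L).$$
By (12) and the two bounds above, the left side has expected squared norm $\lesssim r/g$. By Markov's inequality and (A6), the matrix kept for this seed is w.o.p. within $\widetilde O(\sqrt{r/g})$ of $P_k$.

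W.o.p., every label occurs among the $KL$ seeds. By (3), $\|P_k-P_l\|_F^2=(2-o(1))r$ for $k\ne l$. The maximal separated family therefore contains exactly one matrix for each label. ∎

## D Proof of Lemma 5

Let $s=S_lq$. By (A3), w.o.p. both $\|Ys\|_2$ and $\|Y^\top s\|_2$ are $\lesssim\sqrt r$, and
$$s^\top Ys=\langle Y,P_l\rangle+\widetilde O(\sqrt r)=\langle P_k,P_l\rangle+\widetilde O(r/\sqrt g).$$
Given $s$, the statistic $z_1^\top Yz_2$ has mean $s^\top Ys$. By (4), its variance is at most
$$\beta\big(\|Ys\|_2^2+\|Y^\top s\|_2^2\big)+\beta^2\|Y\|_F^2\lesssim r .$$
By Chebyshev's inequality and (A6), the median is w.o.p. within $\widetilde O(\sqrt r)$ of this mean. Finally, $\langle P_k,P_l\rangle$ equals $r$ if $l=k$, and is $\lesssim1$ otherwise. ∎

## E Proof of Lemma 6

Let $A$ be an $r\times r$ standard Gaussian matrix and $\zeta$ an independent standard Gaussian vector. The vector $(A^{-1}\zeta,-1)$ spans the kernel of $[A\ \zeta]$, which is a uniformly random line in $\mathbb R^{r+1}$. Hence $\|A^{-1}\zeta\|_2^2$ is distributed as a ratio $\chi_r^2/\chi_1^2$ of independent variables. It exceeds $ur$ with probability at most $u^{-1/2}$.

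Given $A$, the Paley–Zygmund inequality shows that $\|A^{-1}\zeta\|_2^2\ge\|A^{-1}\|_F^2/2$ with probability at least $1/12$. Therefore
$$\Pr\big[\|A^{-1}\|_F^2>ur\big]\le17u^{-1/2}. \tag{13}$$

Write $S=G(G^\top G)^{-1/2}$ with $G$ standard Gaussian, so that $S_jS_\sigma^{-1}=G_jG_\sigma^{-1}$. For $j\in\sigma$, this vector has norm one. For fixed $\sigma$, (A3) shows that w.o.p.
$$\|G_jG_\sigma^{-1}\|_2^2\le\ell\,\|G_\sigma^{-1}\|_F^2\quad\text{for all }j\notin\sigma,$$
for some $\ell\lesssim1$. By Markov's inequality, w.o.p. over $G$ this fails for only an $n^{-\omega(1)}$ fraction of the sets.

The fraction of sets with $\|G_\sigma^{-1}\|_F^2>\Lambda/\ell$ is a U-statistic of order $r$ in the $n$ independent rows of $G$. By (13), its mean is $\lesssim g^{-1/4}$. By Hoeffding's inequality for U-statistics [21], it exceeds its mean by $g^{-1/4}$ with probability at most
$$\exp\big(-2g^{-1/2}\lfloor n/r\rfloor\big)=n^{-\omega(1)} .$$
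All remaining sets are good. ∎

## F Proof of Lemma 7

Write $\phi^\sigma=\Phi^\sigma q$, where $\Phi^\sigma=\frac nr(X^0_\sigma)^\top S_\sigma$. By (3), (5), and (A2), $\|\Phi^\sigma\|\lesssim1$ w.o.p. over $\sigma$. Also $\|\Phi^\sigma\|\le2n$ for every $\sigma$.

**The matrix $C^+$.** Its mean is
$$\mathbb E_\sigma\big[1_{\sigma\in\mathcal A}(\Phi^\sigma)^\top\big]=S^\top X^0+\widetilde O(g^{-1/4})=O+\widetilde O(g^{-1/4}).$$
The contribution of each column has norm $\lesssim r$ w.o.p. By (A1), the deviation from the mean is $\lesssim r/\sqrt b\le g^{-1/2}$. The singular values of $C^+$ therefore lie in $[1/2,2]$.

**The matrix $\Xi$.** Let $\theta\lesssim g^{1/4}r\Delta/\sqrt n$ be the bound in (6). Set $\mathcal E^\sigma=0$ for $\sigma\notin\mathcal A$. Do the same for the exceptional sets on which (6) or $\|\Phi^\sigma\|\lesssim1$ fails. W.o.p., no exceptional set occurs in the block, so $\Xi$ is unchanged.

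For one column, write $\sigma_i=\omega\setminus\{i\}$, $\phi_i=\phi^{\sigma_i}$, and $\rho_i=(\mathcal E^{\sigma_i}q)[i]$. Then $\Xi$ is the average of $b$ independent copies of $Z=Z'-Z''$, where
$$Z'=\frac{n-r}{r+1}\sum_{i\in\omega}\rho_i\,e_i\phi_i^\top,\qquad Z''=\frac1{r+1}\sum_{i\in\omega}\mathcal E^{\sigma_i}q\,\phi_i^\top .$$

Choosing $\omega$ and then a uniform $i\in\omega$ is equivalent to choosing a uniform $\sigma$ and then a uniform $i\notin\sigma$. The rows of $\mathcal E^\sigma$ in $\sigma$ vanish, so $\mathbb EZ=0$. By (A3), w.o.p. every entry of $\mathcal E^{\sigma_i}q$ is $\lesssim\theta$ in magnitude, and $\|\phi_i\|_2^2\lesssim r$.

*Rows.* W.o.p., row $j$ of $Z$ has norm
$$\lesssim\theta\sqrt r\,\Big(\frac nr1_{j\in\omega}+1\Big).$$
Since $\Pr[j\in\omega]=(r+1)/n$, its second moment is $\lesssim n\theta^2$. By (A1),
$$\|\Xi\|_{2\to\infty}\lesssim\theta\sqrt{\frac nb}+\frac{n\theta}{b\sqrt r}\lesssim\frac\theta{\sqrt{gr}} . \tag{14}$$

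*Spectral norm.* W.o.p., $\|Z'\|\lesssim n\theta$ and $\|Z''\|\lesssim\theta\sqrt{nr}$. The latter gives $v(Z'')\lesssim nr\theta^2$.

The Gaussian fourth-moment formula gives $\mathbb E[\rho_i^2\phi_i\phi_i^\top\mid\omega]\preceq\widetilde O(\theta^2)I$. Since the $e_i$ are orthonormal,
$$\|\mathbb EZ'^\top Z'\|=\Big(\frac{n-r}{r+1}\Big)^2\Big\|\mathbb E\sum_{i\in\omega}\rho_i^2\phi_i\phi_i^\top\Big\|\lesssim\frac{n^2\theta^2}r .$$
For a unit vector $u\in\mathbb R^n$, Cauchy–Schwarz gives
$$\mathbb E\|u^\top Z'\|_2^2\le\frac{n^2}{r+1}\,\mathbb E\sum_{i\in\omega}u[i]^2\rho_i^2\|\phi_i\|_2^2\lesssim\frac{n^2}r\cdot\frac rn\cdot\theta^2r=nr\theta^2 .$$
Because $r^2\lesssim n$, these bounds combine to $v(Z)\lesssim n^2\theta^2/r$. By (A1),
$$\|\Xi\|\lesssim\frac{n\theta}{\sqrt{rb}}+\frac{n\theta}b\lesssim\frac{\theta\sqrt n}{r\sqrt g}. \tag{15}$$

Together, (14) and (15) give
$$\|\Xi\|_\diamond\lesssim\frac{\theta\sqrt n}{r\sqrt g}\lesssim g^{-1/4}\Delta ,$$
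so $\|\Xi\|_\diamond\le\Delta/4$ for large $n$. ∎
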